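\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dbar}{{\overline{\partial}}}

\begin{document}

\title{On symplectic rational convexity of Liouville domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Mark and Tosun that a Weinstein domain in a closed symplectic manifold has symplectic hypersurfaces in its complement, after a contraction. The argument uses neither the skeleton of the domain nor Donaldson's transversality theorem: the hypersurface is the zero set of a random sum of Gaussians plus one exponential. It applies to every Liouville domain, shows that no contraction is needed, and determines which large degrees occur.
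\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$. By a {\it Liouville domain} in $X$ we mean a compact codimension 0 submanifold $W$ with a primitive $\lambda$ of $\omega|_W$, such that the vector field $V$ defined by $\iota_V\omega=\lambda$ points out of $W$ along $Y=\partial W$. The domain is {\it Weinstein} if $V$ is also gradient-like for a Morse function having $Y$ as its regular maximal level set. Flowing backward along $V$ for time $t\geq 0$ contracts $W$ to a subdomain $W_t$.

In algebraic geometry, a compact set is called rationally convex when its complement is a union of algebraic hypersurfaces. The symplectic counterpart of this notion leads to the following.

\begin{question}\label{mainquestion}
Given a domain $W\subset X$ and a point $p\in X-W$, is there a closed symplectic submanifold of codimension 2 that contains $p$ and misses $W$?
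\end{question}

Following Donaldson \cite{Don}, one assumes that $\frac1{2\pi}[\omega]$ is integral and looks for a submanifold Poincar\'e dual to $\frac{k}{2\pi}[\omega]$. If such a submanifold misses $W$, or merely some $W_t$, then its integral dual class vanishes on $W$. Let us therefore call an integer $k$ {\it admissible} if $\frac{k}{2\pi}[\omega]$ has a lift to $H^2(X;\Z)$ that restricts to zero on $W$. Every multiple of $|\mathrm{Tor}\,H_1(W;\Z)|$ is admissible. The main theorem of Mark and Tosun is then as follows.

\begin{theorem}[{\cite[Theorem 1.12]{MT}}]\label{MTthm}
Suppose $\frac1{2\pi}[\omega]$ is integral, $W\subset X$ is a Weinstein domain, and $p\in X-W$. For every sufficiently large admissible $k$, the class $\frac{k}{2\pi}[\omega]$ is Poincar\'e dual to a closed symplectic submanifold $\Sigma$ that passes through $p$ and is disjoint from $W_t$ for all large $t$.
\end{theorem}

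\begin{remark}
The statement in \cite{MT} places no condition on the large integer $k$, while the proof there takes $k$ to be a multiple of $|\mathrm{Tor}\,H_1(W;\Z)|$. As we have just seen, the conclusion forces $k$ to be admissible, so Theorem \ref{MTthm} covers every large $k$ for which that conclusion can hold. Inadmissible $k$ do occur. A surface of odd degree in $\C P^2$ has nonzero mod 2 intersection number with $\R P^2$, so it meets every contraction of a cotangent disk neighborhood of $\R P^2$.
\end{remark}

The purpose of this paper is to give a short and self-contained proof of Theorem \ref{MTthm}. The proof also supplies the surface that is needed for the four-dimensional applications in \cite{MT}.

\begin{corollary}\label{fourcor}
Let $W$ be a Liouville domain in a closed symplectic 4-manifold with $c_1(X,\omega)\cdot[\omega]>0$. Then $X-W$ contains a closed connected symplectic surface $\Sigma$ with $\Sigma\cdot\Sigma>\max\{0,2g(\Sigma)-2\}$.
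\end{corollary}

For Weinstein domains, and up to deformation, this is \cite[Theorem 1.7(b)]{MT}.

\subsection{Earlier work and the main structural theorem}

Work of Duval and Sibony \cite{DS} and Nemirovski \cite{Nem} characterizes rational convexity of a strictly pseudoconvex domain in $\C^n$ in terms of K\"ahler forms. On the symplectic side, Auroux, Gayet and Mohsen \cite{AGM} constructed Donaldson hypersurfaces avoiding a given isotropic submanifold.

Mark and Tosun apply the method of \cite{AGM} to the skeleton of $W$. They use Morse--Smale theory to make the skeleton an isotropic cell complex, modify the Liouville form one cell at a time, and fix a gauge by Hodge theory on manifolds with boundary. They then invoke the estimates of \cite{AGM} to prevent cancellation in a sum of peak sections along the skeleton. The last step is Donaldson's uniform transversality theorem, which in turn depends on a quantitative Sard theorem and a perturbation in many stages.

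None of these steps is used here, and we obtain a stronger statement.

\begin{theorem}\label{mainthm}
Let $W$ be a Liouville domain in a closed symplectic manifold $(X,\omega)$. There is a number $k_0$ with the following property. Suppose that $k\geq k_0$, and that $c\in H^2(X;\Z)$ is a lift of $\frac{k}{2\pi}[\omega]$ with $c|_W=0$. Then every $p\in X-W$ lies on a closed symplectic submanifold $\Sigma\subset X-W$ Poincar\'e dual to $c$.
\end{theorem}

Thus Question \ref{mainquestion} has a positive answer without the contraction and without the Weinstein condition, two points left open in \cite[Section 1.2]{MT}. Like Theorem \ref{MTthm}, this theorem does not assert that $\Sigma$ is connected. The example in \cite[Section 1.2]{MT} of a domain with two boundary components shows that in general it cannot be.

The proof has two ingredients. The first is a section $\sigma$ of the line bundle with Chern class $c$, of size $ke^{-kr}$, where $r$ is a collar coordinate vanishing on $Y$. Adding $\sigma$ to an approximately holomorphic section $u$ removes all zeros from $W$, and has a negligible effect on the rest of $X$ except in a thin slab along $Y$. In the slab, the derivative of $\sigma$ essentially vanishes on the contact distribution $\xi$, so it cannot destroy transversality of $u$ along $\xi$.

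The second ingredient is that very little transversality is required. In the usual rescaled metric $\dbar u$ is of order roughly $k^{-1/2}$, so a lower bound of $k^{-1/4}$ suffices. A random sum of peak sections satisfies this bound on any one unit ball with high probability, by counting dimensions. The Lov\'asz local lemma then gives the bound on all the balls at once. That lemma is the only result we quote beyond textbook differential and symplectic geometry.

Several parts of the argument have earlier sources. The peak sections and the criterion $|\dbar s|<|\partial s|$ are Donaldson's \cite{Don}; for their use in controlling jets see Auroux \cite{Aur}. Transversality along a contact distribution was introduced by Ibort, Mart\'inez-Torres and Presas \cite{IMP}, and was proved for real hypersurfaces by Mohsen \cite{Moh}, with sharper bounds than ours. Cut-off exponentials are a familiar device in the study of rational convexity \cite{DS}. Random approximately holomorphic sections were studied by Shiffman and Zelditch \cite{SZ}, though we are not aware of an earlier use of the local lemma in this setting. Finally, we follow \cite{AGM,MT} in reducing a connection form modulo integral classes, in reaching $p$ by a Hamiltonian diffeomorphism, and in the perturbation of Section \ref{nonintsec}.

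\subsection{Organization}

Section \ref{corsec} derives Theorem \ref{MTthm} and Corollary \ref{fourcor} from Theorem \ref{mainthm}, whose proof occupies Sections \ref{mainsec} and \ref{lemmasec}. Section \ref{nonintsec} is needed only for Corollary \ref{fourcor}.

\section{Proof of Theorem \ref{MTthm} and Corollary \ref{fourcor}}\label{corsec}

In this section we take Theorem \ref{mainthm} for granted.

\begin{proof}[Proof of Theorem \ref{MTthm}]
A Weinstein domain is Liouville, and admissibility of $k$ means that a class $c$ as in Theorem \ref{mainthm} exists. The resulting $\Sigma$ misses $W$, hence every $W_t$.

We also check the claim about admissibility made in the introduction. If $a$ is an integral lift of $\frac1{2\pi}[\omega]$, then $a|_W$ is torsion because $\omega|_W$ is exact. Since $\mathrm{Tor}\,H^2(W;\Z)\cong\mathrm{Tor}\,H_1(W;\Z)$, we have $ka|_W=0$ whenever the order of this group divides $k$.
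\end{proof}

\begin{proof}[Proof of Corollary \ref{fourcor}]
Suppose that $\frac1{2\pi}[\omega]$ is rational; the general case is treated in Section \ref{nonintsec}. For a large and sufficiently divisible $k$, Theorem \ref{mainthm} gives a symplectic surface in $X-W$ dual to $\frac{k}{2\pi}[\omega]$. Its components $\Sigma_i$ are disjoint, so
\[
\Sigma_i\cdot\Sigma_i=\frac{k}{2\pi}\int_{\Sigma_i}\omega>0 .
\]
The numbers $\langle c_1(X,\omega),\Sigma_i\rangle$ add up to $\frac{k}{2\pi}c_1(X,\omega)\cdot[\omega]$, so one of them is positive. By the adjunction formula, that component has $\Sigma_i\cdot\Sigma_i>2g(\Sigma_i)-2$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\subsection{Setup and main argument}\label{mainsec}

Extend $\lambda$ to a primitive of $\omega$ on a neighborhood of $W$. The flow of $V$ provides a collar $[-2\delta,2\delta]\times Y$, with first coordinate $r$, in which $Y=\{r=0\}$ and $\lambda=(1+r)\alpha$ for the contact form $\alpha=\lambda|_Y$. Let $U$ be the union of $W$ and this collar, and extend $r$ to a smooth function on $U$ that is negative on the interior of $W$.

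On the collar let $\xi=\ker dr\cap\ker\alpha$, and let $R$ be the Reeb field of $\alpha$. Fix an $\omega$-compatible almost-complex structure $J$ on $X$ with $J\xi=\xi$ and $J\partial_r=R/(1+r)$ on the collar. With this choice
\[
\theta=dr+i\lambda
\]
is a nowhere zero form of type $(1,0)$ on the collar, and it vanishes on $\xi$.

Let $g=\omega(\cdot,J\cdot)$. Unless stated otherwise, {\it norms, distances and volumes refer to the metric $kg$}, and $k$ is large. In particular, the norm of a 1-form is $k^{-1/2}$ times its $g$-norm. The letter $C$ denotes positive constants that depend only on $(X,\omega,W,\lambda)$ and on choices made independently of $k$. We write
\[
A\lesssim B\qquad\mbox{to mean}\qquad A\leq C(\log k)^C B .
\]

Let $L$ be a hermitian line bundle with $c_1(L)=c$, carrying a unitary connection $\nabla$ of curvature $-ik\omega$. For a section $u$, let $\partial u$ and $\dbar u$ be the complex linear and antilinear parts of $\nabla u$, and let $\partial_\xi u$ be the restriction of $\partial u$ to $\xi$. Finally, set
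\[
\epsilon=k^{-1/4}\qquad\mbox{and}\qquad S=\{0\leq r\leq k^{-3/4}\},
\]
so that the slab $S$ lies within distance $C\epsilon$ of $Y$.

\begin{lemma}\label{translemma}
For all large $k$ there is a section $u$ of $L$ such that
\begin{enumerate}
\item $|u|+|\nabla u|\lesssim 1$ and $|\dbar u|\lesssim k^{-1/2}$ on $X$;
\item $|u|+|\partial u|\geq\epsilon$ on $X$;
\item $|u|+|\partial_\xi u|\geq\epsilon$ on $S$.
\end{enumerate}
\end{lemma}

We prove the lemma in Section \ref{lemmasec}, and first use it to prove the theorem.

\medskip
\noindent{\it Step 1: Removing the zeros from $W$.}
Since $c|_W=0$, the bundle $L$ has a unit section $\tau$ over $U$. Comparing curvatures gives $\nabla\tau=-i(k\lambda+\beta)\tau$ for a closed real 1-form $\beta$. By multiplying $\tau$ by a map $U\to S^1$, we can add to $\beta$ any closed form with periods in $2\pi\Z$. So we may assume $\beta=\sum t_j\beta_j$ with $0\leq t_j<2\pi$, where the $\beta_j$ are fixed closed forms representing a basis of $H^1(U;\Z)$. Then $|\beta|\leq Ck^{-1/2}$.

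Fix a cutoff function $\chi(r)$ equal to 1 for $r\leq\delta$ and to 0 near $r=2\delta$, and put
\[
\sigma=k\,\chi(r)\,e^{-kr}\,\tau ,
\]
extended by zero to $X$. Directly from the definition we have
\begin{align}
|\sigma|&\geq k &&\mbox{on $W$,}\label{big}\\
\nabla\sigma&=-(k\theta+i\beta)\,\sigma &&\mbox{on $S$,}\label{deriv}\\
|\sigma|+|\nabla\sigma|&\leq Ck^2e^{-k^{1/4}} &&\mbox{outside $W\cup S$.}\label{small}
\end{align}
Define
\[
s=u+\sigma,\qquad \Sigma=s^{-1}(0).
\]
Since $|u|\lesssim1$, it follows from \eqref{big} that $\Sigma$ is disjoint from $W$.

\medskip
\noindent{\it Step 2: The zero set is symplectic.}
We claim that at each $x\in\Sigma$,
\begin{equation}\label{claim}
|\dbar s|\lesssim k^{-1/2}\qquad\mbox{and}\qquad|\partial s|\geq\epsilon/3 .
\end{equation}
Note that $u(x)=-\sigma(x)$. If $x\notin S$, then $u(x)$ and $\nabla\sigma(x)$ are exponentially small by \eqref{small}, and the claim follows from parts (1) and (2) of Lemma \ref{translemma}.

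If $x\in S$, then \eqref{deriv} shows that at $x$,
\[
\nabla s=(\partial u+k\theta u)+(\dbar u+i\beta u).
\]
The second summand has norm $\lesssim k^{-1/2}$. The first, which we call $\ell$, is complex linear, so it is enough to show that $|\ell|\geq\epsilon/2$.
\begin{itemize}
\item If $|u(x)|\leq\epsilon/2$, restrict $\ell$ to $\xi$, where $\theta$ vanishes. Part (3) of the lemma gives $|\ell|\geq|\partial_\xi u|\geq\epsilon/2$.
\item If $|u(x)|>\epsilon/2$, then $|k\theta u|\geq k^{1/2}\epsilon/C=k^{1/4}/C$, while $|\partial u|\lesssim1$. Hence $|\ell|\geq1$.
\end{itemize}

This proves \eqref{claim}, and so $|\dbar s|<|\partial s|$ along $\Sigma$. Now regard $\nabla s(x)$ as a complex-valued 1-form $\eta$. Decomposing into types shows that $i\eta\wedge\bar\eta\wedge\omega^{n-1}$ is a positive multiple of $(|\partial s|^2-|\dbar s|^2)\,\omega^n$. Thus $\eta$ is surjective, and $\omega^{n-1}$ is positive on its oriented kernel. It follows that $\Sigma$ is a symplectic submanifold, Poincar\'e dual to $c_1(L)=c$.

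\medskip
\noindent{\it Step 3: Passing through $p$.}
Let $Z$ be the component of $X-W$ containing $p$. Compactly supported Hamiltonian diffeomorphisms act transitively on the connected symplectic manifold $Z$. Applying one to $\Sigma$ preserves the properties established so far, so we need only show that $\Sigma$ meets $Z$.

Suppose it does not. Then on the closure of $Z$ we can write $\nabla s=-ik\mu s$, for a complex 1-form $\mu$ with $d\mu=\omega$. On vectors tangent to $\partial Z\subset Y$ we have $\theta=i\lambda$, so \eqref{deriv} gives
\[
-ik(\mu-\lambda)s=\nabla u+ik\lambda u-i\beta\sigma .
\]
Along $Y$ we have $|\sigma|=k$ and $|s|\geq k/2$, and the right side has $g$-norm $\lesssim k$. Hence the restriction of $\mu-\lambda$ to $\partial Z$ has $g$-norm $\lesssim k^{-1}$. By Stokes' theorem,
\[
\int_Z\omega^n=\int_{\partial Z}\mu\wedge\omega^{n-1}=\int_{\partial Z}\lambda\wedge\omega^{n-1}+o(1).
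\]
The left side is positive. The last integral is at most zero, because $\lambda\wedge\omega^{n-1}=\frac1n\iota_V\omega^n$ and $V$ points into $Z$. This is a contradiction once $k$ is large. As $X-W$ has finitely many components, the bound on $k$ is independent of $p$.

\medskip
Theorem \ref{mainthm} is now reduced to Lemma \ref{translemma}.

\subsection{Proof of Lemma \ref{translemma}}\label{lemmasec}

We use Donaldson's peak sections \cite[Section 2]{Don}, multiplied by affine functions and cut off at radius $\log k$.

\begin{lemma}\label{peaklemma}
For large $k$ and each $y\in X$, there are sections $u_{y,w}$ of $L$, depending complex linearly on $w\in\C^{n+1}$, such that
\begin{enumerate}
\item[(a)] $u_{y,w}$ is supported within distance $2\log k$ of $y$;
\item[(b)] $|u_{y,w}|+|\nabla u_{y,w}|+|\nabla\nabla u_{y,w}|\leq C|w|$ and $|\dbar u_{y,w}|\leq Ck^{-1/2}|w|$;
\item[(c)] $|u_{y,w}|+|\partial u_{y,w}|\geq|w|/C$ within distance 1 of $y$.
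\end{enumerate}
\end{lemma}

\begin{proof}
Take a Darboux chart centered at $y$ in which $J$ is standard at the origin. By compactness, these charts can be chosen to have uniform size and uniformly bounded derivatives. Dilating by $\sqrt k$ gives coordinates $z\in\C^n$, defined for $|z|\leq\log k$, with $k\omega=\frac i2\sum dz_j\wedge d\bar z_j$. In these coordinates $J$ and $kg$ are standard at the origin, and their first derivatives are at most $Ck^{-1/2}$.

A unitary connection on a line bundle over a ball is determined up to gauge by its curvature. We may therefore trivialize $L$ so that $\nabla=d+\frac14\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$. For $w=(a_0,\ldots,a_n)$, let $f=a_0+\sum a_jz_j$ and $v=fe^{-|z|^2/4}$. Then
\[
\nabla v=\Big(df-\tfrac12f\sum\bar z_j\,dz_j\Big)e^{-|z|^2/4}.
\]
This is complex linear for the standard structure, so $|\dbar v|\leq Ck^{-1/2}|z|\,|\nabla v|$. The Gaussian decay now shows that $v$ satisfies (b). For $|z|\leq2$ the same formula gives $|w|\leq C(|f|+|df|)\leq C(|v|+|\nabla v|)$, and together with the bound on $\dbar v$ this yields (c).

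Let $u_{y,w}=\rho(|z|/\log k)\,v$, where $\rho$ is a fixed cutoff function equal to 1 on $[0,\frac12]$ and to 0 near 1. Where the cutoff is not constant we have $|v|\leq C|w|(\log k)e^{-(\log k)^2/16}\leq Ck^{-1/2}|w|$. So (b) and (c) persist, and (a) holds.
\end{proof}

We also need the local lemma, in its symmetric form.

\begin{lemma}[Erd\H{o}s--Lov\'asz \cite{EL}; see {\cite[Corollary 5.1.2]{AS}}]\label{LLL}
Consider finitely many events, each of probability at most $q$. Suppose that each is independent of the $\sigma$-algebra generated by all but at most $D$ of the others. If $eq(D+1)\leq1$, then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{translemma}]
Choose a maximal set of points $y_j\in X$ at mutual distance at least 1. The unit balls $B_j$ about these points cover $X$. By comparing volumes, we see that
\begin{equation}\label{count}
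\mbox{any ball of radius $5\log k$ contains $\lesssim1$ of the points $y_j$.}
\end{equation}
Choose vectors $w_j$ independently and uniformly from the unit ball of $\C^{n+1}$, and set
\[
u=\sum_j u_{y_j,w_j}.
\]
By \eqref{count} and Lemma \ref{peaklemma}, every outcome satisfies part (1) of Lemma \ref{translemma}, and also $|\nabla\nabla u|\lesssim1$.

We first reduce parts (2) and (3) to finitely many points. Write $F=|u|+|\partial u|$ on $X$ and $F'=|u|+|\partial_\xi u|$ on $S$. The covariant derivatives of $J$ and of the orthogonal projection to $\xi$ are bounded. Hence there is a number $\Lambda$, independent of the $w_j$ and with $1\leq\Lambda\lesssim1$, such that $F$ and $F'$ change by at most $\epsilon$ between points at distance at most $\epsilon/\Lambda$. Let $N\subset X$ and $N'\subset S$ be maximal sets of points at mutual distance at least $\epsilon/\Lambda$. It suffices to find an outcome with $F>2\epsilon$ on $N$ and $F'>2\epsilon$ on $N'$.

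The open balls of radius $\epsilon/(2\Lambda)$ about the points of $N\cap B_j$ are disjoint, and lie in a ball of radius 2. The same holds for $N'\cap B_j$, and in that case they also lie within $C\epsilon$ of $Y$, hence in a region of volume at most $C\epsilon$. Therefore
\begin{equation}\label{nets}
\#(N\cap B_j)\lesssim\epsilon^{-2n},\qquad\#(N'\cap B_j)\lesssim\epsilon^{1-2n}.
\end{equation}

Next fix $x\in B_j$, and condition on all $w_i$ with $i\neq j$. The pair $(u(x),\partial u(x))$ lies in a hermitian vector space of dimension $n+1$, and is an affine function of $w_j$. By Lemma \ref{peaklemma}(b) and (c), it is uniformly distributed on an ellipsoid whose semi-axes lie between $1/C$ and $C$. The inequality $F(x)\leq2\epsilon$ confines all $n+1$ unitary coordinates of this pair to disks of radius $2\epsilon$. Since $\xi$ has complex rank $n-1$, the inequality $F'(x)\leq2\epsilon$ (for $x\in S$) does the same to $n$ of the coordinates in a suitable unitary basis. Thus
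\begin{equation}\label{probs}
\Prob\big(F(x)\leq2\epsilon\big)\leq C\epsilon^{2n+2},\qquad\Prob\big(F'(x)\leq2\epsilon\big)\leq C\epsilon^{2n}.
\end{equation}

Let $E_j$ be the event that $F\leq2\epsilon$ somewhere on $N\cap B_j$, or $F'\leq2\epsilon$ somewhere on $N'\cap B_j$. From \eqref{nets} and \eqref{probs},
\[
\Prob(E_j)\lesssim\epsilon^2+\epsilon\lesssim k^{-1/4}.
\]
By Lemma \ref{peaklemma}(a), the event $E_j$ depends only on those $w_i$ for which $y_i$ is within $2\log k+1$ of $y_j$. It is therefore independent of the family of all $E_l$ with $y_l$ farther than $5\log k$ from $y_j$. In view of \eqref{count}, we can take $q\lesssim k^{-1/4}$ and $D\lesssim1$ in Lemma \ref{LLL}, and then $eq(D+1)\leq1$ for large $k$. So there is an outcome in which no $E_j$ occurs, and this is the section we want.
\end{proof}

The proof of Theorem \ref{mainthm} is complete.

\begin{remark}
Parts (1) and (2) of Lemma \ref{translemma} already show that $u^{-1}(0)$ is symplectic, so the argument includes a proof of Donaldson's existence theorem for symplectic hypersurfaces. It does not give the bounds independent of $k$ that are obtained in \cite{Don,Moh}, and these are not needed here.
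\end{remark}

\subsection{Irrational symplectic classes}\label{nonintsec}

It remains to prove Corollary \ref{fourcor} when $\frac1{2\pi}[\omega]$ is not rational. As $\omega$ is exact on $U$, its class comes from $H^2(X,U;\R)$, where rational classes are dense. Hence there are symplectic forms $\omega'$, arbitrarily $C^0$-close to $\omega$ and equal to it on $U$, for which $\frac1{2\pi}[\omega']$ is rational. Polar decomposition of $\omega'$ with respect to $g$ gives an $\omega'$-compatible structure $J'$ that equals $J$ on $U$. If $\omega'$ is close enough to $\omega$, then $\omega$ tames $J'$, the two forms have the same first Chern class, and $c_1(X,\omega')\cdot[\omega']>0$.

Carry out Steps 1 and 2 of Section \ref{mainsec} for $(\omega',J')$, with $k$ large and sufficiently divisible. By \eqref{claim}, the ratio $|\dbar s|/|\partial s|$ tends to zero uniformly along $\Sigma$, so the oriented tangent planes of $\Sigma$ approach $J'$-complex lines. For large $k$ the surface $\Sigma$ is therefore symplectic for $\omega$ as well as for $\omega'$, with the same orientation. The argument of Section \ref{corsec}, applied to $\omega'$, now selects the required component.

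\end{document}
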